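\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}

\title[Mori's bound on complete toric manifolds]{The failure of Mori's bound on complete toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general point of a uniruled projective manifold of dimension $n$ lies on a rational curve of anticanonical degree at most $n+1$. We show that for complete algebraic manifolds there is no bound in terms of the dimension: given $n\geq 5$ and $L$, we construct a complete toric manifold of dimension $n$ on which every curve through a general point has anticanonical degree greater than $L$. We also answer a question of Batyrev by constructing, in each dimension $n\geq 3$, a smooth complete fan in which no primitive collection has sum zero. On the positive side, we prove that a complete toric manifold of Picard number $\rho$ is covered by rational curves of anticanonical degree at most $n+\rho$.
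\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex, and a manifold is a nonsingular algebraic variety. Let $X$ be a complete manifold of dimension $n$. A rational curve, by which we mean a nonconstant morphism $f:\BP^1\to X$, is {\em free} if $f^*T(X)$ is globally generated. It is {\em standard} if
$$f^*T(X)\cong \sO(2)\oplus\sO(1)^{a}\oplus\sO^{n-1-a}\quad\mbox{for some } 0\leq a\leq n-1.$$
The {\em degree} of a curve will always be taken with respect to $K_X^{-1}$, so a standard rational curve has degree at most $n+1$. Free rational curves exist whenever $X$ is uniruled. If $X$ is also projective, Mori's bend-and-break \cite{Mo} shows that some of them are standard (Section IV.2 of \cite{Ko}). The theory of minimal rational curves and their tangents rests on this fact (see \cite{Hw}).

Projectivity is used to supply a measure of size that drops when a curve breaks. It does not appear in the conclusion, which leads to the following question.

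\begin{problem}\label{q.Mori}
Does every uniruled complete manifold of dimension $n$ carry a free rational curve of degree at most $n+1$, or at least of degree bounded in terms of $n$?
\end{problem}

Our main result gives a negative answer, already for toric manifolds.

\begin{theorem}\label{t.main}
For any integers $n\geq 5$ and $L\geq 2$, there is a complete toric manifold of dimension $n$ on which every complete curve meeting the open orbit has degree greater than $L$. In particular, all its free rational curves have degree greater than $L$.
\end{theorem}

Theorem \ref{t.main} should be set against two earlier results. Fujino and Payne \cite{FP} found complete toric threefolds whose only nef line bundle is trivial. Their examples show that no line bundle can take over the role of the polarization in Mori's argument, but they do not decide whether its conclusion holds. In the other direction, Hattori and Masuda \cite{HM} proved that $K_X$ is not divisible by any integer greater than $n+1$ on a complete toric manifold, projective or not. So this consequence of Mori's bound survives, and the large degrees in Theorem \ref{t.main} cannot be explained by divisibility.

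A much simpler version of the construction works in dimension 4 and gives a weaker conclusion.

\begin{theorem}\label{t.four}
There is a complete toric manifold of dimension $4$ with no standard rational curve.
\end{theorem}

For toric manifolds, the existence of minimal rational curves is an old combinatorial question. A {\em primitive collection} of a smooth complete fan is a set of ray generators that does not span a cone of the fan, although all its proper subsets do. Batyrev proved that the fan of a projective toric manifold has a primitive collection with sum zero (Proposition 3.2 of \cite{Ba}), and left the complete case open.

\begin{problem}[Batyrev]\label{q.Batyrev}
Does every smooth complete fan have a primitive collection with sum zero?
\end{problem}

By the work of Chen, Fu and Hwang \cite{CFH}, such collections correspond to the minimal rational components of the manifold, that is, to the dominating families of rational curves whose members through a general point form a complete family. Since smooth complete surfaces are projective, the next theorem settles Problem \ref{q.Batyrev} in all dimensions.

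\begin{theorem}\label{t.Batyrev}
For each $n\geq 3$, there is a smooth complete fan of dimension $n$ in which no primitive collection has sum zero.
\end{theorem}

A weak form of Batyrev's statement does hold without projectivity. It shows that the Picard numbers of the manifolds in Theorem \ref{t.main} must grow with $L$.

\begin{theorem}\label{t.positive}
Every smooth complete fan of positive dimension has a nonempty set of distinct ray generators with sum zero. Consequently, a complete toric manifold of dimension $n\geq 1$ and Picard number $\rho$ carries a free rational curve of degree at most $n+\rho$.
\end{theorem}

We do not know whether the degree bound $n+1$ itself can fail in dimensions 3 and 4.

To prove Theorem \ref{t.main}, we need a smooth complete fan in which no short sum of ray generators vanishes. A lattice point can be prevented from becoming a generator by placing it inside a smooth 2-dimensional cone. The difficulty is that completing and resolving a fan adds generators over which one has little control. We first confine those that matter to the part of the lattice lying over a prescribed fan of small dimension. We then cover the dangerous points in that part by a finite tree of 2-dimensional cones. Each new cone creates new dangerous points, but these can only occur in longer sums, so the process stops.

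\medskip
The paper is arranged as follows. Section \ref{s.relations} translates the statements about curves into statements about fans and contains the proof of Theorem \ref{t.positive}. Section \ref{s.completion} gives the completion procedure and deduces Theorem \ref{t.four}. The tree is built in Section \ref{s.tree} and used in Section \ref{s.main} to prove Theorem \ref{t.main}. The proof of Theorem \ref{t.Batyrev} is in Section \ref{s.three}.

\section{Rational curves and relations}\label{s.relations}

Our reference for toric varieties is \cite{CLS}.

\begin{notation}\label{n.fan}
Let $N$ be a lattice and $N_\R=N\otimes\R$. We write $\langle v_1,\ldots,v_r\rangle$ for the cone spanned by $v_1,\ldots,v_r$. A cone is {\em smooth} if it is spanned by part of a basis of $N$, and a fan is smooth if all its cones are. Fans are finite, and $|\Sigma|$ is the support of the fan $\Sigma$. The {\em generators} of a fan or of a cone are the primitive vectors on its rays. A generator of $\Sigma$ that lies in a cone of $\Sigma$ is necessarily a generator of that cone.
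\end{notation}

\begin{definition}\label{d.relation}
A {\em relation} of {\em length} $\ell\geq 1$ in a fan $\Sigma$ is a list $v_1,\ldots,v_\ell$ of generators, repetitions allowed, such that $v_1+\cdots+v_\ell=0$. It is {\em reduced} if its members are distinct.
\end{definition}

The following dictionary is well known. We include a proof to make clear that it does not use projectivity.

\begin{proposition}\label{p.dictionary}
Let $X$ be the toric manifold of a smooth complete fan $\Sigma$ of dimension $n$, with open orbit $X^o$.
\begin{itemize}
\item[(i)] A complete curve meeting $X^o$, or a free rational curve, gives a relation whose length is the degree of the curve.
\item[(ii)] Every relation comes from a free rational curve.
\item[(iii)] A standard rational curve gives a reduced relation of length at most $n+1$.
\end{itemize}
\end{proposition}

\begin{proof}
A general deformation of a free rational curve is free and meets $X^o$ (II.3.5.4 and II.3.7 of \cite{Ko}). A free rational curve $f$ has $h^0(f^*T(X)\otimes\sO(-2))\geq 1$, with equality exactly when it is standard. So being standard is an open condition, and in (i) and (iii) we may assume that the curve meets $X^o$.

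Let $D_v$ be the invariant divisor of the generator $v$. Let $f:C\to X$ be a nonconstant morphism from a smooth complete curve whose image meets $X^o$. The numbers $a_v=\deg f^*D_v$ are nonnegative, and they are not all zero because $X^o$ is affine. The divisor $\sum_v m(v)D_v$ is principal for each $m\in N^*$, so $\sum_v a_vv=0$. As $-K_X=\sum_v D_v$, this proves (i).

Given a relation $v_1,\ldots,v_\ell$, let $\lambda_i$ be the one-parameter subgroup defined by $v_i$, choose distinct $c_i\in\C$, and put
$$f(s)=\prod_{i=1}^{\ell}\lambda_i(s-c_i).$$
Since $\sum v_i=0$, the point $f(\infty)$ is in $X^o$. At $s=c_i$, the curve meets $D_{v_i}$ transversally and meets no other invariant divisor. The vector fields of the torus generate $f^*T(X)$ at a general point, so $f$ is free. This proves (ii).

For (iii), pull back the residue sequence
$$0\longrightarrow\Omega^1_X\longrightarrow N^*\otimes\sO_X\longrightarrow\bigoplus_v\sO_{D_v}\longrightarrow 0$$
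by $f$. It stays exact because $f$ meets $X^o$. Hence $H^0(f^*\Omega_X^1)$ is the space of linear forms vanishing on all members of the relation, and has dimension $n-r$, where $r$ is the dimension of their span. If $f$ is standard of degree $a+2$, this dimension is also $n-1-a$. Thus the length $a+2$ equals $r+1$. The distinct members of the relation are linearly dependent, so there are at least $r+1$ of them. It follows that the relation is reduced.
\end{proof}

The next proof uses the manipulation of formal series familiar from Brion's formula \cite{Br}.

\begin{proof}[Proof of Theorem \ref{t.positive}]
Let $G$ be the set of generators of $\Sigma$, and identify each cone with its set of generators. The formal sums $\sum_{u\in N}c_ux^u$ with $c_u\in\Z$ form a module over the group ring $\Z[N]$. Since $\Sigma$ is smooth and complete,
$$\sum_{u\in N}x^u=\sum_{\sigma\in\Sigma}\ \prod_{v\in\sigma}(x^v+x^{2v}+\cdots).$$
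Multiply both sides by $\prod_{v\in G}(1-x^v)$. Each factor annihilates the left side, so
$$0=\sum_{\sigma\in\Sigma}\ \prod_{v\in\sigma}x^v\prod_{v\in G\setminus\sigma}(1-x^v)
=\sum_{\sigma\in\Sigma}\ \sum_{\sigma\subset S\subset G}(-1)^{|S\setminus\sigma|}\,x^{\sum_{v\in S}v}.$$
The term with $S=\emptyset$ equals 1. It must be cancelled, so some nonempty $S\subset G$ has sum zero. As $|G|=n+\rho$, the second assertion follows from Proposition \ref{p.dictionary} (ii).
\end{proof}

\section{Completion of fans}\label{s.completion}

We use two standard facts. Every fan is a subfan of a complete fan, by Sumihiro's equivariant completion \cite{Su} (see \cite{EI} for a combinatorial proof). Every fan has a smooth refinement containing all of its smooth cones (Theorem 11.1.9 of \cite{CLS}). Together they give the following.

\begin{lemma}\label{l.complete}
Every smooth fan is a subfan of a smooth complete fan.
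\end{lemma}

\begin{definition}\label{d.halfline}
Let $\Delta$ be a smooth fan in $N$. Put $\widetilde N=\Z\oplus N$, identify $N$ with $0\oplus N$, and set $w=(-1,0)$. The {\em height} of $(k,y)\in\widetilde N$ is $k$. A {\em half-line over} $\Delta$ is a cone
$$\gamma=\langle (k,y),\,t\rangle\subset\widetilde N_\R$$
such that $k\geq 1$, the vector $t$ is a generator of $\Delta$, the pair $(k,y),t$ is part of a basis of $\widetilde N$, and the {\em trace}
$$\{x\in N_\R\ |\ (1,x)\in\gamma\}=\frac{y}{k}+\R_{\geq 0}\,t$$
is contained in $|\Delta|$. We call $(k,y)$ the {\em endpoint} of $\gamma$. We say that $\gamma$ {\em covers} a lattice point of positive height if the point lies in $\gamma$ and is not the endpoint.
\end{definition}

\begin{proposition}\label{p.completion}
Let $\Delta$ be a smooth fan in $N$, let $\Gamma$ be a finite set of half-lines over $\Delta$ with pairwise disjoint traces, and let $L$ be a positive integer. Then there is a smooth complete fan $\Sigma$ in $\widetilde N$ such that each member of each relation of length at most $L$ in $\Sigma$ is one of the following:
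\begin{itemize}
\item[(i)] the vector $w$;
\item[(ii)] a generator of $\Delta$;
\item[(iii)] a vector $(k,y)$ with $1\leq k\leq L$ and $y\in|\Delta|$ that is not covered by any element of $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a smooth complete fan $\overline\Delta$ in $N$ containing $\Delta$. Suppose that a cone $\sigma\in\overline\Delta\setminus\Delta$ is spanned by generators of $\Delta$. The star subdivision at the sum of the generators of $\sigma$ is smooth, still contains $\Delta$, and has fewer cones of this kind. So we may assume that there are none.

Let $\varphi:N_\R\to\R$ be the function that is linear on the cones of $\overline\Delta$, vanishes at the generators of $\Delta$, and equals $L+1$ at the other generators. Then $\varphi=0$ on $|\Delta|$, while $\varphi\geq L+1$ at each lattice point outside $|\Delta|$. For $\sigma\in\overline\Delta$, let
$$\hat\sigma=\{(\varphi(y),y)\ |\ y\in\sigma\}.$$
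The cones $\hat\sigma$ and $\hat\sigma+\langle w\rangle$ form a smooth fan $\Sigma^+$ containing $\Delta$, with support
$$|\Sigma^+|=\{(k,y)\in\widetilde N_\R\ |\ k\leq\varphi(y)\}.$$

A half-line $\langle(k,y),t\rangle\in\Gamma$ lies over $|\Delta|$, so it meets $|\Sigma^+|$ exactly in the ray $\langle t\rangle$ of $\Sigma^+$. Two elements of $\Gamma$ meet only in height 0, hence in a common face. Thus $\Sigma^+$, together with the elements of $\Gamma$ and their faces, is a smooth fan. Let $\Sigma$ be a smooth complete fan containing it.

The generators of $\Sigma^+$ are $w$, the generators of $\Delta$, and vectors of height $L+1$. Any other generator $(k,y)$ of $\Sigma$ lies outside $|\Sigma^+|$, so $k>\varphi(y)\geq0$. If $k\leq L$, this forces $y\in|\Delta|$. Moreover, a half-line belonging to $\Sigma$ cannot cover a generator of $\Sigma$. Finally, $w$ is the only generator of negative height, and its height is $-1$. So no member of a relation of length at most $L$ has height greater than $L$.
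\end{proof}

Our first application uses four half-lines.

\begin{proof}[Proof of Theorem \ref{t.four}]
Let $e_1,e_2,e_3$ be the standard basis of $N=\Z^3$, with indices read modulo 3, and let $p=(2,2,3)$. Let $\Delta$ consist of the ray $\langle -p\rangle$ and the faces of the octant $\langle e_1,e_2,e_3\rangle$. Let $\Gamma$ consist of the half-lines
$$\gamma_0=\langle(1,2p),-p\rangle,\qquad
\gamma_i=\langle(1,\,p-e_i-2e_{i+1}),\,e_{i+1}\rangle\quad(i=1,2,3).$$
For $i=1,2,3$, the coordinates $x_i=p_i-1$ and $x_{i+2}=p_{i+2}$ are constant on the trace of $\gamma_i$. Hence these three traces are pairwise disjoint, and they miss the line $\R p$, which contains the trace of $\gamma_0$. Take $\Sigma$ from Proposition \ref{p.completion} with $L=5$.

By Proposition \ref{p.dictionary} (iii), it is enough to exclude a reduced relation of length at most 5. Suppose there is one. The half-line $\gamma_0$ covers all lattice points of positive height over $\langle-p\rangle$. So each member other than $w$ and $-p$ projects to a nonzero vector in the octant, and it follows that $-p$ is a member. Since $p$ is not a sum of distinct $e_i$'s, the members cannot all have height 0. Therefore the relation consists of $w$, $-p$, one vector of height 1, and at most two distinct $e_i$'s. The vector of height 1 is then
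$$(1,p),\qquad (1,p-e_i)\qquad\mbox{or}\qquad(1,p-e_i-e_{i+1})$$
for some $i$. The first is covered by $\gamma_0$ and the other two by $\gamma_i$, a contradiction.
\end{proof}

\section{A tree of planes}\label{s.tree}

In this section and the next, fix $n\geq5$ and $L\geq 2$, and put $M=L^2+1$. We first work in an auxiliary lattice $\Lambda$ of large rank and then map it to $\Z^{n-1}$.

\begin{definition}\label{d.tree}
We define simultaneously a rooted tree, whose {\em nodes} are vectors, and a lattice $\Lambda$ containing these vectors. A basis of $\Lambda$ consists of a vector $p$ and one vector $t_z$ for each node $z$. For $y\in\Lambda$, let $\nu(y)$ be the coefficient of $p$, and let $\omega(y)$ be the sum of the absolute values of the negative coefficients of the $t_z$'s.

The root is $p$. Whenever a node $z$ has been defined, adjoin a new basis vector $t_z$, and declare the {\em children} of $z$ to be the vectors
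$$y=iz-jt_z,\qquad i,j\geq 1,\quad \gcd(i,j)=1,$$
that satisfy $\nu(y)\leq L$ and $\omega(y)\leq L^2$. Each node has finitely many children, and $\omega(y)=i\omega(z)+j>\omega(z)$. Hence the tree is finite.

The root has {\em level} 1, and the level of a child exceeds that of its parent by 1. A node is {\em odd} or {\em even} according to its level. Two nodes are {\em adjacent} if one is a child of the other. We put
$$\Pi_z=\R z+\R t_z,\qquad W_z=\langle z-Mt_z,\,t_z\rangle\subset\Pi_z.$$
\end{definition}

Every node $z$ satisfies $1\leq\nu(z)\leq L$. The coefficient of $t_x$ in $z$ is negative if $x$ is a proper ancestor of $z$, and zero otherwise. The relative interior of $W_z$ contains $z$ and, because $M>L^2$, all children of $z$.

\begin{lemma}\label{l.planes}
If $z$ is a child of $x$, then $\Pi_x\cap\Pi_z=\R z$. If the nodes $x$ and $z$ are distinct and not adjacent, then $\Pi_x\cap\Pi_z=0$.
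\end{lemma}

\begin{proof}
Let $x\neq z$, with the level of $z$ at least that of $x$. Then $t_z$ does not occur in $z$, $x$ or $t_x$, so $\Pi_x\cap\Pi_z\subset\R z$. This proves the first assertion.

For the second, suppose that $z\in\Pi_x$ and let $y$ be the parent of $z$. As $t_y$ occurs in $z$, either $y=x$ or $y$ is a proper ancestor of $x$. In the latter case, the assumption on levels shows that $x$ is another child of $y$. Then $t_x$ does not occur in $z$, so $z$ is proportional to $x$. This is impossible for distinct children of $y$.
\end{proof}

\begin{notation}\label{n.Q}
Let $Q\subset\Lambda$ be the finite set consisting of $-p$ and all vectors $iz+jt_z$, where $z$ is a node and $i,j$ are integers with $0\leq i\leq L$ and $-LM\leq j\leq L$.
\end{notation}

\begin{proposition}\label{p.project}
There is a homomorphism $\pi:\Lambda\to N=\Z^{n-1}$ with the following properties.
\begin{itemize}
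\item[(i)] The first coordinate of $\pi(y)$ is $\nu(y)$.
\item[(ii)] For any nodes $x$ and $z$, the map $\pi_\R$ is injective on $\Pi_x+\Pi_z$.
\item[(iii)] No nonzero sum of at most $L$ elements of $Q$, repetitions allowed, lies in the kernel of $\pi$.
\item[(iv)] The pair $\pi(p),\pi(t_p)$ is part of a basis of $N$. So is the triple $\pi(x),\pi(t_x),\pi(t_z)$ whenever $z$ is a child of $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Send $p$ to the first basis vector of $N$. We choose each $\pi(t_z)$ in the sublattice $N_0$ of vectors with first coordinate zero, so that (i) holds.

Condition (ii) asks for injectivity on the intersection of $\Pi_x+\Pi_z$ with the kernel of $\nu$. This intersection has dimension at most $3\leq\operatorname{rank}N_0$. Condition (iii) asks that finitely many nonzero vectors have nonzero image. Hence there is a nonzero polynomial $F$ in the coordinates of all the $\pi(t_z)$ whose nonvanishing implies (ii) and (iii).

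Choose the vectors $\pi(t_z)$ one at a time, in order of increasing level. For $z=p$, put $A=\Z\pi(p)$. For a child $z$ of $x$, put $A=\Z\pi(x)+\Z\pi(t_x)$. In both cases $A$ is a direct summand of $N$. In the second case, this follows from the instance of (iv) arranged when $\pi(t_x)$ was chosen, because a child of a node $y$ is primitive in $\Z y+\Z t_y$. To obtain (iv) for $z$, we need the class of $\pi(t_z)$ in $N/A$ to be primitive.

The lattice $N/A$ has rank $r\geq2$. The image of $N_0$ in it has finite cyclic cokernel, so in suitable coordinates $c_1,\ldots,c_r$ this image is defined by $c_r\equiv0\pmod e$ for some $e\geq1$. Its vectors with $\gcd(c_1,c_r)=1$ are primitive and Zariski dense. It follows that the admissible values of $\pi(t_z)$ are Zariski dense in $N_0\otimes\C$. We can therefore make each choice so that $F$ remains a nonzero polynomial in the variables not yet chosen.
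\end{proof}

\section{Fans without short relations}\label{s.main}

Fix $\pi$ as in Proposition \ref{p.project}. It is injective on the union of the planes $\Pi_z$, and we use the same symbols for vectors and cones in these planes and for their images in $N_\R$. We also write $\nu$ for the first coordinate on $N$. Lemma \ref{l.planes} remains true in $N_\R$. Each pair $z,t_z$ is part of a basis of $N$, so $W_z$ is smooth and
\begin{equation}\label{e.points}
W_z\cap N=\{iz+jt_z\ |\ i,j\in\Z,\ i\geq0,\ j\geq-iM\}.
\end{equation}

The cones $W_z$ do not form a fan, since those of adjacent nodes cross. We will keep the odd ones intact and subdivide the even ones.

\begin{proposition}\label{p.Delta}
There is a smooth fan $\Delta$ in $N$ with the following properties.
\begin{itemize}
\item[(i)] It contains $\langle-p\rangle$, all rays $\langle t_z\rangle$, and the cones $W_x$ of all odd nodes $x$.
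\item[(ii)] Its support contains $W_z$ for every node $z$.
\item[(iii)] Each generator other than $-p$ can be written as $iz+jt_z\in W_z$ with $j\leq1$.
\item[(iv)] Each lattice point $y\in|\Delta|$ with $\nu(y)\leq L$ lies in $\langle-p\rangle$ or in some $W_z$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l.planes}, we can choose for each odd node $x$ an open convex cone $U_x\supset W_x\setminus\{0\}$ so that the $U_x$ are pairwise disjoint, and $U_x$ meets neither $\langle-p\rangle$ nor $W_z$ for any even node $z$ not adjacent to $x$.

Let $z$ be even. Call $z$ and its children the {\em marked} vectors of $W_z$. They correspond bijectively to the odd nodes $x$ adjacent to $z$: the marked vector $y$ corresponding to $x$ is determined by $W_x\cap W_z=\langle y\rangle$.

Cut $W_z$ along $\langle z\rangle$, and subdivide the part $\langle z-Mt_z,z\rangle$ into smooth cones so that the children of $z$ become generators. Then blow up the two cones next to each marked vector $y$ repeatedly. Each such blow-up replaces a neighbouring generator $y'$ by $y'+y$. After enough steps, we obtain a smooth subdivision $\sS_z$ of $W_z$ such that both neighbours $y'$ of the marked vector corresponding to $x$ satisfy
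\begin{equation}\label{e.neighbour}
\nu(y')>L\qquad\mbox{and}\qquad y'\in U_x.
\end{equation}
In particular, no two marked vectors are neighbours, and $t_z$ is not the neighbour of a marked vector. The generators of $\sS_z$ with positive $t_z$-coefficient have the form $iz+t_z$.

Let $\Delta$ consist of the following cones and their faces:
\begin{itemize}
\item[(a)] the ray $\langle-p\rangle$ and the cones $W_x$ for $x$ odd;
\item[(b)] for $z$ even, the 2-dimensional cones of $\sS_z$ with no marked generator;
\item[(c)] for $z$ even, the cone $W_x+\langle y'\rangle$ for each 2-dimensional cone $\langle y,y'\rangle\in\sS_z$, where $y$ is the marked vector corresponding to $x$.
\end{itemize}
Call a cone in (c) a {\em page at} $x$. Its three generators span the lattice $\Z x+\Z t_x+\Z z+\Z t_z$, which is a direct summand of rank 3 by Proposition \ref{p.project} (iv). Thus all the listed cones are smooth.

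The cones in (a) and (b) meet one another in common faces by Lemma \ref{l.planes}. Consider a page $P=W_x+\langle y'\rangle$ arising from $\langle y,y'\rangle\in\sS_z$. It lies in the 3-dimensional space $\Pi_x+\Pi_z$, and
$$P\cap\Pi_x=W_x,\qquad P\cap\Pi_z=\langle y,y'\rangle.$$
So $P$ meets a cone of type (b) from $\sS_z$ in $0$ or in the common ray $\langle y'\rangle$. The other page at $x$ arising from $\sS_z$ lies on the opposite side of $\Pi_x$ in $\Pi_x+\Pi_z$, and meets $P$ in $W_x$.

If $z'\neq z$ is another node adjacent to $x$, then $\Pi_z+\Pi_{z'}$ has dimension 4. Hence
$$(\Pi_x+\Pi_z)\cap(\Pi_x+\Pi_{z'})=\Pi_x.$$
It follows that $P$ meets the pages at $x$ arising from $\sS_{z'}$ in $W_x$. It also follows that $P$ meets $W_{z'}$ only in a marked ray, so it meets the cones of type (b) from $\sS_{z'}$ in $0$. All remaining listed cones, other than $W_x$ itself, meet $P$ only in $0$, since $P\setminus\{0\}\subset U_x$ by \eqref{e.neighbour}. This shows that $\Delta$ is a fan.

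Properties (i) and (iii) hold by construction, and (ii) holds because $\langle y,y'\rangle\subset P$. A lattice point of $P$ is a nonnegative integral combination of its generators. If it is not in $W_x$, then $y'$ occurs in this combination, and $\nu>L$ at that point by \eqref{e.neighbour}. This gives (iv).
\end{proof}

\begin{definition}\label{d.Gamma}
Let $\Gamma$ consist of $\gamma_0=\langle(1,Mp),-p\rangle$ and the cones
$$\gamma_{z,k,i}=\langle(k,\,iz+c\,t_z),\,t_z\rangle,\qquad
c=\begin{cases}-M&\mbox{if $z$ is even and $i\geq1$,}\\ 1&\mbox{otherwise,}\end{cases}$$
where $z$ is a node and $k,i$ are coprime integers with $1\leq k\leq L$ and $0\leq i\leq L$. By Proposition \ref{p.Delta} (i) and (ii), these are half-lines over $\Delta$.
\end{definition}

\begin{lemma}\label{l.disjoint}
The traces of the elements of $\Gamma$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The trace of $\gamma_{z,k,i}$ is $\{\frac ik z+st_z\ |\ s\geq\frac ck\}$. For fixed $z$, these traces lie on distinct parallel lines. If $x$ is odd, its traces lie in the set
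$$\{ax+st_x\ |\ a\geq0,\ s>0\}.$$
This set misses the line $\R x$ and the lines spanned by the children of $x$. By Lemma \ref{l.planes}, it misses $\Pi_z$ for every $z\neq x$. The planes of two distinct even nodes meet only in $0$, which lies on none of their traces. Finally, the trace of $\gamma_0$ lies on $\R p$. This line meets $\Pi_z$ only in $0$ when $z\neq p$, and it misses the traces belonging to the odd node $p$.
\end{proof}

\begin{lemma}\label{l.cover}
Let $z$ be a node, and let $k,i,j$ be integers with $1\leq k\leq L$ and $0\leq i\leq L$. The point $(k,iz+jt_z)$ is covered by an element of $\Gamma$ in each of the following cases:
\begin{itemize}
\item[(i)] $j>L$;
\item[(ii)] $z$ is even, $i\geq1$ and $j>-M$.
\end{itemize}
Moreover, $\gamma_0$ covers $(k,sp)$ for every integer $s\leq L$.
\end{lemma}

\begin{proof}
Write $(k,i)=m(k',i')$ with $k',i'$ coprime and $1\leq m\leq L$. With $c$ as in the definition of $\gamma_{z,k',i'}$, we have
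$$(k,\,iz+jt_z)=m\,(k',\,i'z+c\,t_z)+(j-mc)\,t_z.$$
In both cases $j-mc>0$. The last assertion follows from $(k,sp)=k(1,Mp)+(kM-s)(-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.disjoint}, we can apply Proposition \ref{p.completion} to $\Delta$, $\Gamma$ and $L$. It yields a smooth complete fan $\Sigma$ in $\Z\oplus N=\Z^n$. By Proposition \ref{p.dictionary} (i), it suffices to show that $\Sigma$ has no relation of length at most $L$. Suppose that it has one. We will call its members other than $w$ and $-p$ {\em ordinary}. There is at least one ordinary member, since $w$ and $-p$ are linearly independent.

First we lift the relation to $\Lambda$. An ordinary member has the form $(k,y)$ with $0\leq k\leq L$ and $y\in|\Delta|$. It is a generator of $\Delta$ if $k=0$, and it is not covered by any element of $\Gamma$ if $k\geq1$. The last assertion of Lemma \ref{l.cover} shows that $y\notin\langle-p\rangle$, so $\nu(y)\geq0$. Since $\nu(-p)=-1$ and the length is at most $L$, we get $\nu(y)\leq L$. By Proposition \ref{p.Delta} (iv) and \eqref{e.points}, we can write
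\begin{equation}\label{e.member}
y=iz+jt_z,\qquad 0\leq i\leq L,\qquad -iM\leq j\leq L
\end{equation}
for some node $z$. Here the upper bound on $j$ comes from Proposition \ref{p.Delta} (iii) when $k=0$ and from Lemma \ref{l.cover} (i) when $k\geq1$.

Fix an expression \eqref{e.member} for each ordinary member, and regard it as an element of $Q\subset\Lambda$. By Proposition \ref{p.project} (iii), these elements and the copies of $-p$ in the relation have sum zero in $\Lambda$. Each of them has at most one positive coefficient on the basis vectors $t_x$, and that coefficient is at most $L$. So the positive coefficients on these basis vectors add up to at most $L^2$ over the whole relation. The negative ones must cancel them. Hence
\begin{equation}\label{e.omega}
\omega(y)\leq L^2\quad\mbox{for every ordinary member }(k,y).
\end{equation}

Next we claim that $j>0$ in \eqref{e.member}. Suppose that $j\leq0$. As $y\neq0$, we have $i\geq1$. Then $y$ is a positive integral multiple of a node $z'$. Indeed, we can take $z'=z$ if $j=0$, while for $j<0$ the vector $y/\gcd(i,j)$ is a child of $z$ by \eqref{e.omega} and $\nu(y)\leq L$. There are three cases.
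\begin{itemize}
\item[(a)] Suppose that $k=0$. The node $z'$ lies in the relative interior of $W_x$, where $x$ is $z'$ if $z'$ is odd and the parent of $z'$ otherwise. As $W_x\in\Delta$, the vector $y$ is not a generator of $\Delta$.
\item[(b)] Suppose that $k\geq1$ and $z'=p$. Then $\gamma_0$ covers $(k,y)$.
\item[(c)] Suppose that $k\geq1$ and $z'\neq p$. Let $x$ be $z'$ if $z'$ is even and the parent of $z'$ otherwise. Then $x$ is even and $y=i'x+j't_x$, where $1\leq i'\leq L$ and $j'\geq-\omega(y)>-M$. So $(k,y)$ is covered, by Lemma \ref{l.cover} (ii).
\end{itemize}
Each case is impossible for an ordinary member, which proves the claim.

Finally, among the nodes used in the expressions \eqref{e.member}, choose a node $z$ of maximal level. By the claim, the coefficient of $t_z$ is positive in every expression that uses $z$. It is zero in $-p$ and in the other expressions, because $z$ is not a proper ancestor of any node used. Thus the coefficient of $t_z$ in the sum is positive, a contradiction.
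\end{proof}

\section{Primitive collections}\label{s.three}

In dimension 3, we use a fan with a cyclic twist, as in the classical non-projective examples (see \cite{Od}). To see that it is a fan, we apply the following theorem of Samelson, Thrall and Wesler \cite{STW} (see also Theorem 3.3.7 of \cite{CPS}).

\begin{lemma}\label{l.STW}
Let $A$ be a real $n\times n$ matrix whose principal minors are all positive. Then each $x\in\R^n$ can be written uniquely as $x=s-At$, where $s,t\in\R^n_{\geq0}$ and $s_it_i=0$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.Batyrev}]
A primitive collection has at most $n+1$ elements. So one with sum zero is a reduced relation of length at most $n+1$. The fan in the proof of Theorem \ref{t.four} has no such relation, and neither does the fan in the proof of Theorem \ref{t.main} with $L=n+1$. This settles $n\geq4$.

Let $n=3$, and put $v_i=-e_i-2e_{i+1}\in\Z^3$, with indices read modulo 3. The matrix with columns $-v_1,-v_2,-v_3$ has determinant 9, and its other principal minors equal 1. By Lemma \ref{l.STW}, the eight cones $\langle u_1,u_2,u_3\rangle$ with $u_i\in\{e_i,v_i\}$ are the maximal cones of a complete fan. Its only singular cone is $\sigma=\langle v_1,v_2,v_3\rangle$. Let $\Sigma$ be a smooth refinement containing all the other cones. Each new generator $u$ lies in the interior of $\sigma$. Hence all coordinates of $u$ are negative, and $\langle u,e_1\rangle$ is not a cone of $\Sigma$.

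Let $S$ be a nonempty set of generators of $\Sigma$ with sum zero. The members of $S$ other than the $e_i$ have nonpositive coordinates, and each coordinate of their sum is $0$ or $-1$. So $S$ contains no $v_i$, and the only possibility is
$$S=\{e_1,e_2,e_3,u\},\qquad u=(-1,-1,-1).$$
The proper subset $\{u,e_1\}$ does not span a cone of $\Sigma$. Therefore $S$ is not a primitive collection.
\end{proof}

\end{document}
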